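\documentclass[10pt,oneside,a4paper,reqno]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true, linkcolor=magenta, citecolor=cyan, urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\bra}[1]{\langle #1 \rangle}
\newcommand{\p}{\widetilde{p}}
\newcommand{\q}{\widetilde{q}}
\newcommand{\R}{\widetilde{r}}
\newcommand{\Rn}{\mathbb{R}^{n}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\Lpp}{L^{p}_{|x|}L^{\widetilde{p}}_{\theta}}
\newcommand{\Lqq}{L^{q}_{|x|}L^{\widetilde{q}}_{\theta}}

\title[Stein-Weiss inequality with angular integrability]
{A short proof of the Stein-Weiss inequality\\ with angular integrability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

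\begin{abstract}
We give a short proof of the D'Ancona-Luc\`a inequality for fractional
integrals in mixed radial-angular norms. Every case is reduced to one
elementary estimate at a single scale. The original statement includes a
family of endpoint exponents for which it is false. We give a
counterexample for each of them and prove the inequality for all the
others.
\end{abstract}

\maketitle

\section*{Introduction}

Many classical inequalities on $\Rn$ hold for a wider set of exponents
when they are tested only on radial functions. The decay estimate of
Strauss \cite{Strauss} is the standard example. D'Ancona and Luc\`a
\cite{DL} found that such a gain survives without symmetry, provided the
radial and angular variables are measured separately by the norms
\begin{equation*}
  \|\phi\|_{\Lpp}=
  \left(\int_{0}^{\infty}\|\phi(\rho\,\cdot\,)\|^{p}_{L^{\p}(\Sph)}
  \,\rho^{n-1}d\rho\right)^{\frac1p},
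\end{equation*}
with the usual change for $p=\infty$. Their central result, which is also
the main theorem of Luc\`a's thesis \cite[Theorem 1.3]{Luca}, is a
Stein-Weiss inequality in these norms. The purpose of this note is to give
a simpler proof of it.

The statement printed in \cite{DL,Luca} needs one correction: it is false
for the endpoint exponents listed in \eqref{eq:E} below. We disprove it
for all of these exponents and prove everything else that it asserts.
Section \ref{sec:SW} contains the statements and a comparison with earlier
work, and Section \ref{sec:proof} contains the proof.

\section{The Stein-Weiss inequality}\label{sec:SW}

The operators under study are
\begin{equation*}
  T_{\gamma}\phi(x)=\int_{\Rn}\frac{\phi(y)}{|x-y|^{\gamma}}\,dy.
\end{equation*}
Their estimates with power weights share the integrability and scaling
conditions
\begin{equation}\label{eq:basic}
  \beta<\frac nq,\qquad \alpha<\frac n{p'},\qquad 0<\gamma<n,\qquad
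  \alpha+\beta+\gamma=n+\frac nq-\frac np,
\end{equation}
where a prime denotes the conjugate exponent. We recall two classical
results for comparison; neither is used below.

\begin{theorem}[\cite{SW}]\label{the:SW}
  Let $1<p\le q<\infty$. If \eqref{eq:basic} holds and $\alpha+\beta\ge0$,
  then
  \begin{equation}\label{eq:SW}
    \||x|^{-\beta}T_{\gamma}\phi\|_{L^{q}}\le C\||x|^{\alpha}\phi\|_{L^{p}}.
  \end{equation}
\end{theorem}

\begin{theorem}[\cite{Rubin}, \cite{DDD}]\label{the:rad}
  For radial $\phi$, the hypothesis $\alpha+\beta\ge0$ of Theorem
  \ref{the:SW} may be weakened to
  $\alpha+\beta\ge(n-1)\bigl(\frac1q-\frac1p\bigr)$.
\end{theorem}

Here is the theorem of D'Ancona and Luc\`a, in corrected form.

\begin{theorem}\label{the:main}
  Let $n\ge2$, $1\le p\le q\le\infty$ and $1\le\p\le\q\le\infty$. Suppose
  that \eqref{eq:basic} holds and that
  \begin{equation}\label{eq:ang}
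    \alpha+\beta\ge(n-1)\left(\frac1q-\frac1p+\frac1{\p}-\frac1{\q}\right).
  \end{equation}
  If $1<p\le q<\infty$, then
  \begin{equation}\label{eq:main}
    \||x|^{-\beta}T_{\gamma}\phi\|_{\Lqq}\le C\||x|^{\alpha}\phi\|_{\Lpp},
  \end{equation}
  except in the following situation, in which \eqref{eq:main} is false:
  \begin{equation}\label{eq:E}
    p=q,\quad\text{equality holds in \eqref{eq:ang}},\quad
    \text{and}\quad(\p=1\ \text{ or }\ \q=\infty).
  \end{equation}
  Moreover, \eqref{eq:main} holds for all $1\le p\le q\le\infty$, with no
  exception, under either of the following assumptions:
  \begin{enumerate}
  \renewcommand{\labelenumi}{\textit{(\roman{enumi})}}
    \item the inequality \eqref{eq:ang} is strict;
    \item $\widehat\phi$ is supported in $\{c_{1}R\le|\xi|\le c_{2}R\}$,
    where $0<c_{1}\le c_{2}$ and $R>0$. The constant $C$ then does not
    depend on $R$.
  \end{enumerate}
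\end{theorem}

\begin{remark}
Some comments on the statement:
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
  \item For $n\ge2$, Theorem \ref{the:SW} is the case $\p=p$, $\q=q$, and
  Theorem \ref{the:rad} follows from the case $\p=\q$. Neither meets
  \eqref{eq:E}, which forces $\p<\q$ because $\gamma<n$.
  \item An instance of \eqref{eq:E} is $p=q=2$, $\p=1$, $\q=\infty$,
  $\gamma=1$, $\alpha=\beta=\frac{n-1}2$.
  \item In \cite{DL,Luca} the case $p=q$ is reduced to $\p=\q$. This
  reduction is not valid, since \eqref{eq:main} becomes stronger as $\q$
  increases. Thus the argument given there does not cover $p=q$ with
  equality in \eqref{eq:ang}, even when the estimate is true.
\end{enumerate}
\end{remark}

The proof in \cite{DL,Luca} computes the asymptotics of two families of
spherical integrals. It then applies Young's inequality on $SO(n)$ and the
weak Young inequality on $\mathbb{R}^{+}$, and treats (ii) by a separate
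analysis of several regions. None of these steps is needed here. We bound
the kernel by a sum of characteristic functions of boxes in
$\mathbb{R}\times\Sph$. On a box the variables separate, and one
elementary estimate, Lemma \ref{lem:scale}, handles both factors. Each
case of the theorem then comes down to summing geometric series.

Several of the ideas are borrowed. The passage to $\mathbb{R}\times\Sph$
is used by Beckner \cite{Beckner} for Theorem \ref{the:SW}; see also
\cite{DDD,DL}. The splitting in Lemma \ref{lem:scale} is a pointwise
version of the one in the layer cake proof of the
Hardy-Littlewood-Sobolev inequality by Lieb and Loss
\cite[Section 4.3]{LL}, and the use of two bounds for an integral over a
ball is close to Hedberg's argument \cite{Hedberg}. For unweighted mixed
norms on products of Euclidean spaces, the counterparts of the case $p=q$
and of the exception \eqref{eq:E} are known from Adams and Bagby \cite{AB}
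and Chen and Sun \cite{CS}. We use neither those results nor the vector
valued maximal inequality and interpolation theory employed in \cite{CS}.

As in \cite{Luca}, case (ii) is deduced from an estimate for the
nonhomogeneous operator
\begin{equation*}
  S_{\mu}\phi(x)=\int_{\Rn}\frac{\phi(y)}{\bra{x-y}^{\mu}}\,dy,\qquad
  \bra{x}=(1+|x|^{2})^{1/2}.
\end{equation*}
This estimate is \cite[Corollary 1.4]{Luca}, and we prove it along the
way.

\begin{proposition}\label{pro:nonhom}
  Let $n\ge2$, $1\le p\le q\le\infty$ and $1\le\p\le\q\le\infty$. If
  $\beta<n/q$, $\alpha<n/p'$, \eqref{eq:ang} holds and
  $\alpha+\beta+\mu>n+n/q-n/p$, then
  \begin{equation*}
    \||x|^{-\beta}S_{\mu}\phi\|_{\Lqq}\le C\||x|^{\alpha}\phi\|_{\Lpp}.
  \end{equation*}
\end{proposition}

\section{Proof of Theorem \ref{the:main}}\label{sec:proof}

Apart from H\"older's inequality, Fubini's theorem and basic Fourier
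analysis, we use two standard facts.
\begin{itemize}
  \item \emph{Duality} \cite{BP}. For all $q,\q\in[1,\infty]$, the
  $L^{q}L^{\q}$ norm of a measurable $H\ge0$ is the supremum of $\int Hg$
  over the $g\ge0$ of norm $1$ in $L^{q'}L^{\q\,'}$.
  \item \emph{The maximal theorem on the line} \cite[Chapter I]{Stein}.
  The operator $MF(s)=\sup_{t>0}\frac1{2t}\int_{s-t}^{s+t}|F|$ is bounded
  on $L^{p}(\mathbb{R})$ for $1<p<\infty$. This is needed only when $p=q$
  and equality holds in \eqref{eq:ang}.
\end{itemize}

The letter $t$ always runs over the dyadic numbers $2^{j}$,
$j\in\mathbb{Z}$. The constants implicit in $\lesssim$ and $\simeq$ depend
only on $n$ and the exponents, and on $c_{1},c_{2}$ in case (ii). For
$z>0$ we write $[z]=\min\{z,1/z\}$. Then $[zz']\ge[z][z']$, and summing
two geometric series gives
\begin{equation}\label{eq:geom}
  \sum_{t}[\lambda t^{N}]^{\eta}\le\frac{2}{1-2^{-\eta}}
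  \qquad\text{for all }\lambda>0,\ \eta>0,\ N\ge1.
\end{equation}
Set
\begin{equation*}
  a=\frac nq-\beta,\quad b=\frac n{p'}-\alpha,\quad
  \frac1r=\frac1{p'}+\frac1q,\quad
  \frac1{\R}=\frac1{\p\,'}+\frac1{\q},\quad
  \kappa=\frac1r+\frac{n-1}{\R}.
\end{equation*}
Leaving aside $\gamma<n$, the conditions \eqref{eq:basic} and
\eqref{eq:ang} say exactly that
\begin{equation}\label{eq:hyp}
  a>0,\qquad b>0,\qquad \gamma=a+b\le\kappa,
\end{equation}
and equality in \eqref{eq:ang} means $\gamma=\kappa$. We put
$\epsilon=\min\{a,b\}$. For distinct points $x=e^{s}\theta$ and
$y=e^{\sigma}\omega$, with $s,\sigma\in\mathbb{R}$ and
$\theta,\omega\in\Sph$, define
\begin{equation*}
  K(x,y)=\frac{|x|^{a}|y|^{b}}{|x-y|^{\gamma}},\qquad
  D=\max\{|s-\sigma|,|\theta-\omega|\}.
\end{equation*}
The first lemma replaces $K$ by boxes.

\begin{lemma}\label{lem:kernel}
  Assume \eqref{eq:hyp} and let $0<2\delta<\epsilon$. Then
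  \begin{align}
    K(x,y)&\lesssim
    \sum_{t}[t]^{\kappa-\gamma}\;t^{-\kappa}\mathbf{1}_{\{D<t\}},
    \label{eq:K1}\\
    K(x,y)\,\bigl[|x-y|\bigr]^{2\delta}&\lesssim
    \sum_{t}[te^{s}]^{\delta}[te^{\sigma}]^{\delta}\;
    t^{-\kappa}\mathbf{1}_{\{D<t\}}.
    \label{eq:K2}
  \end{align}
\end{lemma}

\begin{proof}
  In both sums we keep only the term with $D<t\le2D$. Let $h=|s-\sigma|$
  and $\rho=\max\{|x|,|y|\}$. Considering $h\le1$ and $h>1$ in turn, we
  see that
  \begin{equation}\label{eq:dist}
    |x-y|=\rho\bigl((1-e^{-h})^{2}+e^{-h}|\theta-\omega|^{2}\bigr)^{1/2}
    \simeq\rho\min\{1,D\}.
  \end{equation}
  Since $|x|^{a}|y|^{b}\le\rho^{\gamma}e^{-\epsilon h}$ and
  $h\le D\le h+2$, it follows that
  \begin{equation*}
    K(x,y)\lesssim e^{-\epsilon D}\min\{1,D\}^{-\gamma}
    \lesssim e^{-2\delta D}\,[t]^{\kappa-\gamma}\,t^{-\kappa}.
  \end{equation*}
  This gives \eqref{eq:K1}. By \eqref{eq:dist}, the ratio $te^{s}/|x-y|$
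  is comparable to $\max\{1,D\}|x|/\rho$, which lies between $e^{-D}$ and
  $e^{D}$. Hence $e^{-D}\bigl[|x-y|\bigr]\lesssim[te^{s}]$, and the same
  holds with $\sigma$ in place of $s$. As $[t]^{\kappa-\gamma}\le1$, we
  obtain \eqref{eq:K2}.
\end{proof}

The second lemma deals with one side of a box.

\begin{lemma}\label{lem:scale}
  Let $X$ be $\mathbb{R}$ or $\Sph$ and let $N$ be its dimension. Let
  $1\le p\le q\le\infty$ and $1/r=1/p'+1/q$. For $u,v\ge0$ on $X$ we have
  \begin{equation}\label{eq:A1}
    A_{t}(u,v):=t^{-N/r}\iint_{|\xi-\zeta|<t}u(\zeta)v(\xi)\,d\xi\,d\zeta
    \lesssim\|u\|_{L^{p}}\|v\|_{L^{q'}}.
  \end{equation}
  If $1<p<q<\infty$, there are nonnegative functionals $E_{t}$ such that,
  whenever $\|u\|_{L^{p}}\le1$, $\|v\|_{L^{q'}}\le1$ and $w\ge0$,
  \begin{equation}\label{eq:A2}
    A_{t}(u,v)\lesssim E_{t}(u^{p})+E_{t}(v^{q'}),\qquad
    \sum_{t}E_{t}(w)\lesssim\int_{X}w.
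  \end{equation}
\end{lemma}

\begin{proof}
  Balls of radius $t$ in $X$ have measure $\lesssim t^{N}$. By homogeneity
  we may assume $\|u\|_{L^{p}},\|v\|_{L^{q'}}\le1$ throughout. If
  $p=\infty$ or $q=1$, then $r=1$, one function is bounded by $1$ and the
  other has integral at most $1$, so $A_{t}(u,v)\lesssim1$. Otherwise $p$
  and $q'$ are finite, and we define
  \begin{equation*}
    E_{t}(w)=\int_{\{w>0\}}w\,[t^{N}w]^{\eta},\qquad
    \eta=\min\left\{\frac1p-\frac1q,\ \frac1{p'},\ \frac1q\right\}\ge0.
  \end{equation*}
  Consider the part of the double integral where
  $v(\xi)^{q'}\le u(\zeta)^{p}$. Fix $\zeta$ with $w=u(\zeta)^{p}>0$. The
  integral of $v$ over the relevant $\xi$ is $\lesssim t^{N}w^{1/q'}$ by
  the pointwise bound on $v$, and it is $\lesssim t^{N/q}$ by H\"older's
  inequality. So the contribution of $\zeta$ is at most a constant times
  \begin{equation*}
    t^{-\frac Nr}w^{\frac1p}
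    \min\bigl\{t^{N}w^{\frac1{q'}},\,t^{\frac Nq}\bigr\}
    =w\min\bigl\{(t^{N}w)^{\frac1p-\frac1q},\,(t^{N}w)^{-\frac1{p'}}\bigr\}
    \le w\,[t^{N}w]^{\eta}.
  \end{equation*}
  Integrating in $\zeta$ gives $E_{t}(u^{p})$. The exchange of $(u,p)$
  with $(v,q')$ preserves $r$ and $\eta$, so the other part of the
  integral is $\lesssim E_{t}(v^{q'})$. Now \eqref{eq:A1} follows from
  $E_{t}(w)\le\int w$. If $1<p<q<\infty$ then $\eta>0$, and
  \eqref{eq:geom} completes the proof of \eqref{eq:A2}.
\end{proof}

We turn to the theorem. Give $\mathbb{R}\times\Sph$ the product measure,
which corresponds to $dx/|x|^{n}$, and let
$f(\sigma,\omega)=|y|^{\alpha+n/p}|\phi(y)|$. The $L^{p}L^{\p}$ norm of
$f$ equals $\||x|^{\alpha}\phi\|_{\Lpp}$, and
\begin{equation*}
  |x|^{\frac nq-\beta}\,T_{\gamma}|\phi|(x)
  =\int K(x,y)f(\sigma,\omega)\,d\sigma\,d\omega.
\end{equation*}
By duality, the validity of \eqref{eq:main} for all $\phi$ is therefore
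equivalent to
\begin{equation}\label{eq:bil}
  \iint K(x,y)f(\sigma,\omega)g(s,\theta)\lesssim1
\end{equation}
for all $f,g\ge0$ such that the functions
\begin{equation*}
  F(\sigma)=\|f(\sigma,\cdot)\|_{L^{\p}},\qquad
  G(s)=\|g(s,\cdot)\|_{L^{\q\,'}}
\end{equation*}
satisfy $\|F\|_{L^{p}}=\|G\|_{L^{q'}}=1$. Let
$u_{\sigma}=f(\sigma,\cdot)/F(\sigma)$ and $v_{s}=g(s,\cdot)/G(s)$, taken
to be zero when the denominator is $0$ or $\infty$.

We write $A_{t},E_{t}$ for the objects of Lemma \ref{lem:scale} on
$\mathbb{R}$ with exponents $p,q$, and
$\widetilde A_{t},\widetilde E_{t}$ for those on $\Sph$ with exponents
$\p,\q$. By the definition of $\kappa$, the contribution of one box is
\begin{equation}\label{eq:Q}
  Q_{t}(f,g):=t^{-\kappa}\iint_{D<t}fg
  =t^{-1/r}\iint_{|s-\sigma|<t}F(\sigma)G(s)\,
  \widetilde A_{t}(u_{\sigma},v_{s})\,d\sigma\,ds.
\end{equation}
Applying \eqref{eq:A1} on the sphere and then on the line, we get
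\begin{equation}\label{eq:Q2}
  Q_{t}(f,g)\lesssim A_{t}(F,G)\lesssim\|F\|_{L^{p}}\|G\|_{L^{q'}},
\end{equation}
whether or not $F$ and $G$ are normalized. By \eqref{eq:K1}, the bound
\eqref{eq:bil} will follow from
\begin{equation}\label{eq:goal}
  \sum_{t}[t]^{\kappa-\gamma}Q_{t}(f,g)\lesssim1.
\end{equation}

\subsection*{First case: $\gamma<\kappa$}
For any $1\le p\le q\le\infty$, \eqref{eq:goal} follows at once from
\eqref{eq:Q2} and \eqref{eq:geom}. This proves (i).

\subsection*{Second case: $\gamma=\kappa$ and $1<p<q<\infty$}
By \eqref{eq:Q2} and by \eqref{eq:A2} on the line,
\begin{equation*}
  \sum_{t}Q_{t}(f,g)\lesssim
  \sum_{t}\bigl(E_{t}(F^{p})+E_{t}(G^{q'})\bigr)\lesssim1.
\end{equation*}

\subsection*{Third case: $\gamma=\kappa$, $1<p=q<\infty$, $\p>1$ and $\q<\infty$}
Here $r=1$, and $\gamma<n$ forces $\p<\q$. We may thus insert
\eqref{eq:A2} on the sphere into \eqref{eq:Q}. In each of the two
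resulting terms, one of the integrations is an average over an interval,
so that
\begin{equation*}
  Q_{t}(f,g)\lesssim
  \int F(\sigma)\,MG(\sigma)\,\widetilde E_{t}(u_{\sigma}^{\p})\,d\sigma
  +\int G(s)\,MF(s)\,\widetilde E_{t}(v_{s}^{\q\,'})\,ds.
\end{equation*}
We sum under the integral sign using \eqref{eq:A2}. Since $q'=p'$,
H\"older's inequality and the maximal theorem give
\begin{equation*}
  \sum_{t}Q_{t}(f,g)\lesssim\int_{\mathbb{R}}(F\,MG+G\,MF)\lesssim1.
\end{equation*}
These three cases cover all $1<p\le q<\infty$ outside \eqref{eq:E}.

\subsection*{Fourth case: nonhomogeneous kernels and localized frequencies}
We first prove Proposition \ref{pro:nonhom}. Define $\gamma=a+b$. The
hypotheses then give \eqref{eq:hyp} and $\mu>\gamma$. Choose
$0<2\delta<\min\{\epsilon,\mu-\gamma\}$, so that
\begin{equation*}
  \bra{x-y}^{-\mu}\le|x-y|^{-\gamma}\bigl[|x-y|\bigr]^{2\delta}.
\end{equation*}
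It suffices to prove \eqref{eq:bil} with $K$ replaced by the left side of
\eqref{eq:K2}. By \eqref{eq:K2} and \eqref{eq:Q2}, that integral is
bounded by a constant times
\begin{equation*}
  \sum_{t}Q_{t}\bigl([te^{\sigma}]^{\delta}f,\,[te^{s}]^{\delta}g\bigr)
  \lesssim\sum_{t}\bigl\|[te^{\sigma}]^{\delta}F\bigr\|_{L^{p}}
  \bigl\|[te^{s}]^{\delta}G\bigr\|_{L^{q'}}.
\end{equation*}
As sequences in $t$, the two factors have norm $\lesssim1$ in $\ell^{p}$
and $\ell^{q'}$ respectively. This follows from \eqref{eq:geom} for a
finite exponent and is trivial for an infinite one. Since
$\ell^{p}\subset\ell^{q}$, H\"older's inequality bounds the sum, and the
proposition is proved.

For (ii), we may assume that $R=1$, by scaling, and that the right side of
\eqref{eq:main} is finite. Take a Schwartz function $\psi$ with
$\widehat\psi\in C^{\infty}_{c}(\Rn\setminus\{0\})$ equal to $1$ near the
annulus. Then $\phi=\psi*\phi$ and
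$T_{\gamma}\phi=(T_{\gamma}\psi)*\phi$. Fubini's theorem applies here
because $T_{\gamma}|\psi|\lesssim\bra{\cdot}^{-\gamma}$ and
\begin{equation*}
  \int_{\Rn}\bra{y}^{-\gamma}|\phi(y)|\,dy\lesssim
  \int_{\mathbb{R}}e^{-\epsilon|\sigma|}F(\sigma)\,d\sigma<\infty.
\end{equation*}
The Fourier transform of $T_{\gamma}\psi$ is
$c|\xi|^{\gamma-n}\widehat\psi\in C^{\infty}_{c}$, so $T_{\gamma}\psi$
decays rapidly and $|T_{\gamma}\phi|\lesssim S_{\gamma+1}|\phi|$.
Proposition \ref{pro:nonhom} now gives (ii).

\subsection*{The exceptional case}
It remains to show that \eqref{eq:bil} fails under \eqref{eq:E}.
Exchanging $(y,f,b,p,\p)$ with $(x,g,a,q',\q\,')$ preserves the form of
\eqref{eq:bil} and the value of $\kappa$, so we may assume $\p=1$. Then
$\gamma=\kappa=1+(n-1)/\q$. Fix $\omega_{0}\in\Sph$, and for small
$\tau>0$ let
\begin{equation*}
  f(\sigma,\omega)=\tau^{1-n}\,\mathbf{1}_{\{0<\sigma<2\}}\,
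  \mathbf{1}_{\{|\omega-\omega_{0}|<\tau\}}.
\end{equation*}
Its $L^{p}L^{1}$ norm is $\simeq1$. Suppose that $0<s<1$ and that
$\lambda=|\theta-\omega_{0}|+\tau$ is less than $1/2$. By \eqref{eq:dist}
we have $K\gtrsim(|s-\sigma|+\lambda)^{-\gamma}$ on the support of $f$.
Hence
\begin{equation*}
  \int K(x,y)f(\sigma,\omega)\,d\sigma\,d\omega\gtrsim
  \int_{0}^{1}\frac{dh}{(h+\lambda)^{\gamma}}\gtrsim
  \begin{cases}
    \lambda^{-(n-1)/\q}&\text{if }\q<\infty,\\
    \log(1/\lambda)&\text{if }\q=\infty.
  \end{cases}
\end{equation*}
The function $|\theta-\omega_{0}|^{1-n}$ is not integrable near
$\omega_{0}$ on $\Sph$, and $\log(1/|\theta-\omega_{0}|)$ is not bounded
there. In both cases, then, the $L^{\q}_{\theta}$ norm of the left side
tends to infinity as $\tau\to0$, uniformly for $0<s<1$. Thus
\eqref{eq:main} fails, and the proof of Theorem \ref{the:main} is
complete. \qed

\section*{Final remarks}

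For $q=\infty$, the radial norm in \cite{Luca} is a supremum rather than
an essential supremum. This makes no difference. Our bounds are proved for
$T_{\gamma}|\phi|$ and $S_{\mu}|\phi|$, which are lower semicontinuous by
Fatou's lemma, and so are their norms on spheres as functions of the
radius.

The weighted Sobolev and Caffarelli-Kohn-Nirenberg inequalities of
\cite[Chapter 1]{Luca} are derived from Theorem \ref{the:main}, so the
exponents \eqref{eq:E} must be excluded in those derivations. Arguments
that rely only on (i), (ii) or Proposition \ref{pro:nonhom} are not
affected by the correction.

\end{document}
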